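\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Db}{\overline{\mathbb{D}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\title{Operator radii and the shell of a homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Badea, Crouzeix and Klaja expressed the operator radii of a unital homomorphism into $B(H)$ through its norm $K$, for Banach algebras satisfying the von Neumann inequality. We show that for $K>1$ the norm determines the whole Davis--Wielandt shell of the homomorphism, and we replace the von Neumann inequality by a strictly weaker condition which is necessary and sufficient. For arbitrary unital Banach algebras, and homomorphisms which need not be unital, we find the exact range of each operator radius. We also construct a commutative unital Banach algebra which satisfies the von Neumann inequality and is not isomorphic to an operator algebra.
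\end{abstract}
\maketitle

\section{Introduction}

Throughout, $H$ is a nonzero complex Hilbert space, $B(H)$ is the algebra of bounded operators on $H$, and $\D$ is the open unit disc. A bounded open set $\Omega$ whose closure contains the spectrum $\sigma(T)$ is a \emph{$K$-spectral set} for $T\in B(H)$ when
\[
\|f(T)\|\le K\|f\|_\Omega,\qquad \|f\|_\Omega=\sup_\Omega|f|,
\]
for all rational $f$ without poles in $\overline\Omega$. It is a \emph{complete} $K$-spectral set when this holds for matrix-valued $f$ as well. Von Neumann's inequality says that $K=1$ works for a contraction and $\Omega=\D$.

One may measure $f(T)$ by the numerical radius $w$ instead of the norm. Drury \cite{Drury} found that for $w(T)\le1$ and $\Omega=\D$ the best constant is then $5/4$. Davidson, Paulsen and Woerdeman \cite{DPW} showed that, for complete spectral sets, this change always turns $K$ into $\frac12(K+K^{-1})$. Badea, Crouzeix and Klaja \cite[Theorem 3.2]{BCK} removed the need for matrix-valued functions and treated the operator radii $w_\rho$, $\rho\ge1$. They proved that if a unital Banach algebra $\A$ satisfies the von Neumann inequality, then every bounded unital homomorphism $\Phi:\A\to B(H)$ satisfies
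\begin{equation}\label{eq:BCK}
\|\Phi\|_{w_\rho}:=\sup_{\|a\|\le1}w_\rho(\Phi(a))=G_\rho(\|\Phi\|),
\end{equation}
where
\[
G_\rho(K)=\frac{K^2+1+\sqrt{(K^2+1)^2-4\rho(2-\rho)K^2}}{2\rho K}.
\]
A recent application is in \cite{ACV}. The later refinements known to us \cite{SdV,HdV,LI} concern a single operator with $w_\rho(T)\le1$ and take the value $f(0)$ into account.

We strengthen the theorem on homomorphisms in three ways. First, the norm determines much more than the numbers $\|\Phi\|_{w_\rho}$. If $K=\|\Phi\|>1$, then the pairs
\[
z=\ps{\Phi(a)x}{x},\quad \beta=\|\Phi(a)x-zx\|\qquad(\|a\|\le1,\ \|x\|=1)
\]
form a dense subset of the spherical cap
\[
|z|^2+\beta^2\le1+(K-K^{-1})\beta,\qquad\beta\ge0 .
\]
Secondly, we find exactly the algebras on which \eqref{eq:BCK} holds for all $\Phi$ and $\rho$. They are described by a M\"obius invariance modulo scalars, which is strictly weaker than the von Neumann inequality. Thirdly, when no hypothesis is made on $\A$, we determine all possible values of $\|\Phi\|_{w_\rho}$ for a given norm. For the numerical radius they fill the interval from $\max(1,K/2)$ to $(K+1)/2$.

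We also settle a question about the hypothesis of \cite{BCK}: must a unital Banach algebra which satisfies the von Neumann inequality be an operator algebra? Dixon \cite{Dixon} gave a counterexample to the non-unital version, and the unital one is recorded as open in \cite{PS} and \cite{BCK}. The answer is negative, even up to isomorphism, and even if the inequality is assumed in any fixed number of non-commuting variables.

Two of our tools are borrowed. The use of disc automorphisms acting on the unit ball of $\A$ comes from \cite{BCK}. The M\"obius covariance of the shell goes back to Wielandt and Davis \cite{Davis} (see also \cite{Lakos}); Lahwate and Ighachane \cite{LI} recently applied it to operators with $w_\rho(T)\le1$.

\subsection*{Organization}
Section 2 introduces the shell and treats the simplest case, that of spectral sets. Section 3 gives the remaining definitions and the main results, Theorems \ref{th:main} and \ref{th:range}, which are proved in Sections 4 and 5. Section 6 contains applications to the $q$-numerical radius. Section 7 constructs the new algebras satisfying the von Neumann inequality, and uses them to show that the last condition of Theorem \ref{th:main} cannot be relaxed.

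\section{Spectral sets and the Davis--Wielandt shell}

The \emph{shell} of $T\in B(H)$ is the set
\[
\Sigma(T)=\{(z,\beta): z=\ps{Tx}{x},\ \beta=\|Tx-zx\|,\ \|x\|=1\}.
\]
Since $\|Tx\|^2=|z|^2+\beta^2$, this is the Davis--Wielandt shell in half-space coordinates. Its height is
\[
h(T)=\sup_{(z,\beta)\in\Sigma(T)}\beta
=\sup\{|\ps{Tx}{y}|:\|x\|,\|y\|\le1,\ x\perp y\}.
\]
Put $\Gamma_0=\Db\times\{0\}$ and, for $d>0$,
\[
\Gamma_d=\{(z,\beta)\in\C\times[0,\infty):|z|^2+\beta^2\le1+(d-d^{-1})\beta\}.
\]
This is the part $\beta\ge0$ of the ball with centre $(0,\frac12(d-d^{-1}))$ and radius $\frac12(d+d^{-1})$. Its base is $\Gamma_0$ and its highest point is $(0,d)$. The caps $\Gamma_d$ increase with $d$, and
\begin{equation}\label{eq:capnorm}
\max_{\Gamma_d}\,(|z|^2+\beta^2)=\max(1,d^2).
\end{equation}

\begin{theorem}\label{th:simple}
Let $K\ge1$ and let $\Omega$ be a bounded open set with $\sigma(T)\subset\overline\Omega$. Then $\Omega$ is $K$-spectral for $T$ if and only if $\Sigma(f(T))\subset\Gamma_K$ for all rational $f$ with $\|f\|_\Omega\le1$.
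\end{theorem}

Write $\HH=\C\times(0,\infty)$ and, for $s\in\D$ and $(z,\beta)\in\HH$,
\[
b_s(z)=\frac{z-s}{1-\bar sz},\qquad \Delta(z,\beta)=\frac{|z|^2+\beta^2-1}{\beta}.
\]
Thus $\Gamma_d\cap\HH=\{\Delta\le d-d^{-1}\}$. The first lemma is the classical covariance of the shell, in the form we need.

\begin{lemma}\label{lem:mobius}
There are homeomorphisms $\hat b_s$ of $\HH$, $s\in\D$, such that:
\begin{enumerate}
\item[(i)] $\Sigma(b_s(T))\cap\HH=\hat b_s(\Sigma(T)\cap\HH)$ whenever $\sigma(T)\subset\Db$;
\item[(ii)] $\Delta\circ\hat b_s=\Delta$;
\item[(iii)] every point of $\HH$ is sent to the axis $z=0$ by some $\hat b_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
To linearly independent vectors $x,v$ attach the point
\[
[x,v]=\|x\|^{-2}\big(\ps vx,\|x\wedge v\|\big)\in\HH,
\]
where $\|x\wedge v\|^2$ is their Gram determinant. Then $\Sigma(T)\cap\HH$ consists of the points $[x,Tx]$. Put $x'=x-\bar sv$ and $v'=v-sx$. We have
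\begin{equation}\label{eq:invariants}
x'\wedge v'=(1-|s|^2)\,x\wedge v,\qquad
\|v'\|^2-\|x'\|^2=(1-|s|^2)(\|v\|^2-\|x\|^2).
\end{equation}
If $[x,v]=(z,\beta)$, then $[x',v']$ equals
\[
\hat b_s(z,\beta):=\frac{\big(z-s(1+|z|^2+\beta^2)+s^2\bar z,\ (1-|s|^2)\beta\big)}{|1-\bar sz|^2+|s|^2\beta^2}.
\]
Repeating the substitution with $-s$ returns $(1-|s|^2)(x,v)$, so $\hat b_{-s}$ is the inverse of $\hat b_s$. If $v=Tx$, then $v'=b_s(T)x'$, and $x\mapsto x'$ is a bijection of $H$. This gives (i). Since $\Delta([x,v])=(\|v\|^2-\|x\|^2)/\|x\wedge v\|$, (ii) follows from \eqref{eq:invariants}.

For (iii), write $z=\zeta|z|$ and $s=\zeta t$ with $|\zeta|=1$. The expression $|z|(1+t^2)-t(1+|z|^2+\beta^2)$ is nonnegative at $t=0$ and negative at $t=1$, so it vanishes for some $t\in[0,1)$.
\end{proof}

\begin{lemma}\label{lem:inclusion}
Let $\sigma(T)\subset\Db$ and $d>0$. If $h(b_s(T))\le d$ for all $s\in\D$, then $\Sigma(T)\subset\Gamma_d$.
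\end{lemma}

\begin{proof}
Let $(z,\beta)\in\Sigma(T)$. If $\beta=0$, then $z$ is an eigenvalue and $|z|\le1$. Otherwise choose $s$ with $\hat b_s(z,\beta)=(0,\gamma)$. Then $\gamma\le h(b_s(T))\le d$, so $\Delta(z,\beta)=\gamma-\gamma^{-1}\le d-d^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:simple}]
If $\Omega$ is $K$-spectral and $\|f\|_\Omega\le1$, then $h(b_s(f(T)))\le\|(b_s\circ f)(T)\|\le K$, and Lemma \ref{lem:inclusion} applies. The converse follows from \eqref{eq:capnorm}.
\end{proof}

\section{Shells and operator radii of homomorphisms}

From now on $\A$ is a unital complex Banach algebra with $\|1\|=1$, and $\B$ is its closed unit ball. A \emph{representation} of $\A$ is a bounded unital homomorphism into some $B(H)$. An \emph{operator algebra} is a Banach algebra isometrically isomorphic to a closed subalgebra of some $B(H)$.

\subsection*{M\"obius invariance modulo scalars}
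A \emph{coefficient} of $\A$ is a functional $\phi(a)=\ps{\pi(a)x}{y}$, where $\pi$ is a representation. If $\A$ is isomorphic to an operator algebra, for instance if $\dim\A<\infty$, then every bounded functional is a coefficient. We say that $\A$ has \emph{property} (M) if
\begin{equation}\tag{M}
\sup_{a\in\B}|\phi(b_s(a))|=\|\phi\|
\end{equation}
for all $0<s<1$ and all coefficients $\phi$ with $\phi(1)=0$. The same equality then holds for all $s\in\D$, because $b_{\zeta s}(a)=\zeta b_s(\bar\zeta a)$ for $|\zeta|=1$.

The algebra $\A$ \emph{satisfies the von Neumann inequality} if $\|p(a)\|\le\|p\|_\D$ for all polynomials $p$ and all $a\in\B$. In that case $b_s(\B)=\B$, so (M) holds. The converse is false.

\begin{example}
Let $\A=\ell^1(\mathbb Z/2\mathbb Z)$, so that $u^2=1$ and $\|\lambda+\mu u\|=|\lambda|+|\mu|$. Every functional vanishing at $1$ is a multiple of $\phi(\lambda+\mu u)=\mu$, which has norm one and is half the difference of the two characters. Hence $|\phi(b_s(a))|\le1$ for $a\in\B$. Since $b_s(u)=u$ for real $s$, property (M) holds. But $b_{i/2}(u)=\frac35u-\frac45i$ has norm $\frac75$.
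\end{example}

\subsection*{The radii $w_\rho$}
For $\rho>0$, the class $\mathcal C_\rho$ consists of the operators $T$ for which there is a unitary $U$ on a larger space with $T^n=\rho P_HU^n|_H$ for all $n\ge1$. By \cite[Section I.11]{SNF}, $T\in\mathcal C_\rho$ if and only if
\begin{equation}\label{eq:SNF}
\rho I-2(\rho-1)\re(\zeta T)+(\rho-2)|\zeta|^2T^*T\ge0\qquad(\zeta\in\Db).
\end{equation}
One sets $w_\rho(T)=\inf\{r>0:T/r\in\mathcal C_\rho\}$. This number is non-increasing in $\rho$ and dominates the spectral radius; $w_1$ is the norm and $w_2=w$. We use two reformulations of \eqref{eq:SNF}.

\begin{proposition}\label{prop:criteria}
\textup{(i)} For $\rho,r>0$, we have $w_\rho(T)\le r$ if and only if
\[
Q_u(z,\beta):=\rho u^2-2|\rho-1|\,u|z|+(\rho-2)(|z|^2+\beta^2)\ge0
\]
for all $u\ge r$ and all $(z,\beta)\in\Sigma(T)$.

\textup{(ii)} For $\rho,r\ge1$ and $\sigma(T)\subset\Db$, we have $w_\rho(T)\le r$ if and only if $\|f_{\rho,r}(\zeta T)\|\le1$ for all $\zeta\in\Db$, where
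\[
f_{\rho,r}(z)=\frac{z}{\rho r-(\rho-1)z}.
\]
\end{proposition}

\begin{proof}
For (i), apply \eqref{eq:SNF} to $T/r$ and a unit vector, put $u=r/|\zeta|$, and minimise over the argument of $\zeta$. For (ii), put $S=\zeta T$ and $V=\rho rI-(\rho-1)S$. Then $V$ is invertible, and $V^*V-S^*S$ is $\rho r^2$ times the left side of \eqref{eq:SNF} for $T/r$.
\end{proof}

Ando and Nishio \cite{AN} showed that $\rho w_\rho=(2-\rho)w_{2-\rho}$ for $0<\rho<2$. Statements for $\rho<1$ therefore reduce to statements for $1<\rho<2$.

\subsection*{The shell of a homomorphism}
For a bounded homomorphism $\Phi:\A\to B(H)$, define $\|\Phi\|_{w_\rho}$ as the supremum in \eqref{eq:BCK}, and put
\[
\Sigma(\Phi)=\overline{\bigcup_{a\in\B}\Sigma(\Phi(a))}.
\]
The ball $\B$ is balanced and $f_{\rho,r}(0)=0$. So, whether or not $\Phi$ is unital, Proposition \ref{prop:criteria}(ii) gives for $\rho,r\ge1$
\begin{equation}\label{eq:resolvent}
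\|\Phi\|_{w_\rho}\le r\iff\sup_{a\in\B}\|\Phi(f_{\rho,r}(a))\|\le1 .
\end{equation}

\subsection*{Main results}

\begin{theorem}\label{th:main}
For a unital Banach algebra $\A$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\A$ has property \textup{(M)}.
\item[(b)] For every representation $\Phi$ of $\A$ there is $d\ge0$ with $\Sigma(\Phi)=\Gamma_d$.
\item[(c)] $\|\Phi\|_{w_\rho}=G_\rho(\|\Phi\|)$ for every representation $\Phi$ and every $\rho>0$.
\item[(d)] There are arbitrarily large $\rho$ such that $\|\Phi\|_{w_\rho}=G_\rho(\|\Phi\|)$ for every representation $\Phi$.
\end{enumerate}
In \textup{(b)} one has $\|\Phi\|=\max(1,d)$. Thus $\Sigma(\Phi)=\Gamma_{\|\Phi\|}$ whenever $\|\Phi\|>1$.
\end{theorem}

\begin{remark}
If $\A$ is an operator algebra, the theorem applies to each amplification $\Phi^{(n)}:M_n(\A)\to B(H^n)$. When $1<K=\|\Phi\|_{cb}<\infty$, the union of the shells $\Sigma(\Phi^{(n)})$ is therefore dense in $\Gamma_K$. The completely bounded part of \cite[Theorem 3.2]{BCK} follows from (c) in the same way. For $K>1$, the point of $\Gamma_K$ farthest from the origin lies on the axis $z=0$. This reflects the known orthogonality property of extremal vectors; see \cite{CGL}.
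\end{remark}

Without (M), or for non-unital $\Phi$, the identity is replaced by an interval. For $K,\rho\ge1$ put
\[
L_\rho(K)=\begin{cases}
1+\dfrac{(K-2)^2}{4\rho K-(K+2)^2}&\text{if }2<K<2\rho-2,\\[2ex]
\max(1,K/\rho)&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{th:range}
Let $\A$ be any unital Banach algebra, let $\Phi:\A\to B(H)$ be a nonzero bounded homomorphism, not necessarily unital, and let $K=\|\Phi\|$ and $\rho\ge1$.
\begin{enumerate}
\item[(a)] We have
\[
L_\rho(K)\le\|\Phi\|_{w_\rho}\le1+\frac{K-1}{\rho}.
\]
For each $K\ge1$, every value in this interval is attained by a unital homomorphism of $\ell^1(\mathbb Z_+)$ of norm $K$.
\item[(b)] If $\A$ satisfies the von Neumann inequality, then the lower bound improves to $G_\rho(K)$. Every value in the smaller interval is attained by a homomorphism of the disc algebra of norm $K$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{th:main}}

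The last assertion of the theorem follows from \eqref{eq:capnorm}, and (c) clearly implies (d).

\begin{proof}[Proof that \textup{(a)} implies \textup{(b)}]
Let $d=\sup_{a\in\B}h(\Phi(a))$. If $d=0$, then every $\Phi(a)$ is scalar, so $\Phi(\B)=\Db I$ and $\Sigma(\Phi)=\Gamma_0$. Suppose $d>0$. Apply (M) to the coefficients $\ps{\Phi(\cdot)x}{y}$ and take the supremum over orthonormal pairs $x,y$. This gives
\begin{equation}\label{eq:height}
\sup_{a\in\B}h\big(b_s(\Phi(a))\big)=d\qquad(s\in\D).
\end{equation}
By Lemma \ref{lem:inclusion}, $\Sigma(\Phi)\subset\Gamma_d$.

Conversely, let $\mathbf p\in\HH$ lie on the sphere $\Delta=d-d^{-1}$. By Lemma \ref{lem:mobius}, $\hat b_s(\mathbf p)=(0,d)$ for some $s$. By \eqref{eq:height} and Lemma \ref{lem:mobius}(i), there are points $\mathbf p_n\in\Sigma(\Phi)\cap\HH$ such that the heights of $\hat b_s(\mathbf p_n)$ tend to $d$. These images lie in $\Gamma_d$, because $\hat b_s$ preserves $\Delta$. The only point of $\Gamma_d$ at height $d$ is $(0,d)$, so $\hat b_s(\mathbf p_n)\to(0,d)$ and $\mathbf p_n\to\mathbf p$.

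Thus $\Sigma(\Phi)$ contains the spherical part of the boundary of $\Gamma_d$. It is closed, and it is star-shaped about the origin because $t\B\subset\B$ for $0\le t\le1$. Hence it contains $\Gamma_d$.
\end{proof}

\begin{proof}[Proof that \textup{(b)} implies \textup{(c)}]
By Proposition \ref{prop:criteria}(i), $\|\Phi\|_{w_\rho}$ is the least $r$ such that $Q_u\ge0$ on $\Gamma_d$ for all $u\ge r$.

First let $d=K\ge1$. Put $R=\frac12(K+K^{-1})$ and $c=\frac12(K-K^{-1})$, so that $R^2-c^2=1$. The number $G_\rho(K)$ is the larger root of
\[
\Pi(u)=\rho u^2-2Ru+2-\rho .
\]
For $\rho=2$, we have $Q_u\ge0$ on $\Gamma_K$ exactly when $u\ge R=G_2(K)$.

Let $\rho\ne2$. Since $c\ge0$ and $Q_u$ is even in $\beta$, we may replace $\Gamma_K$ by the full ball with centre $(0,c)$ and radius $R$. By rotation invariance, we may also replace $|\rho-1||z|$ by $(\rho-1)\re z$ in $Q_u$. Then $(\rho-2)Q_u$ becomes
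\[
|(\rho-2)z-(\rho-1)u|^2+(\rho-2)^2\beta^2-u^2 .
\]
The point $((\rho-2)z-(\rho-1)u,(\rho-2)\beta)$ runs over a ball of radius $|\rho-2|R$ whose centre has norm
\[
m=\sqrt{(\rho-1)^2u^2+(\rho-2)^2c^2}.
\]
So $Q_u\ge0$ on $\Gamma_K$ means $m\ge u+(\rho-2)R$ if $\rho>2$, and $m\le u+(\rho-2)R$ if $\rho<2$. Since
\[
m^2-(u+(\rho-2)R)^2=(\rho-2)\Pi(u),
\]
in both cases the condition is that $\Pi(u)\ge0$ and $u\ge(2-\rho)R$. If $\rho>2$, then $\Pi(0)<0$. If $\rho<2$, then
\[
\Pi((2-\rho)R)=(2-\rho)\big(\rho(2-\rho)R^2-2R^2+1\big)\le0,
\]
so $(2-\rho)R$ lies between the roots. In either case the condition holds for $u\ge G_\rho(K)$ and fails for slightly smaller $u$, as required.

Now let $d<1$, so that $\|\Phi\|=1$. The inclusion $\Gamma_d\subset\Gamma_1$ gives $\|\Phi\|_{w_\rho}\le G_\rho(1)$. The point $(1,0)\in\Gamma_d$ gives equality, because $u\mapsto Q_u(1,0)$ changes sign at $(1+|\rho-1|)/\rho=G_\rho(1)$.
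\end{proof}

\begin{proof}[Proof that \textup{(d)} implies \textup{(a)}]
Let $\phi(a)=\ps{\pi(a)x}{y}$ be a nonzero coefficient with $\phi(1)=0$. We may assume that $x,y$ are orthonormal. We conjugate $\pi$ so that this coefficient dominates all the others. Let $P_x,P_y$ be the orthogonal projections onto $\C x,\C y$, and for $t\ge1$ put
\[
S_t=tP_y+t^{-1}P_x+(I-P_x-P_y),\qquad\Phi_t=S_t\pi(\cdot)S_t^{-1}.
\]
One of the nine blocks of $\Phi_t(a)$ is $t^2P_y\pi(a)P_x$, and the others carry a factor at most $t$. Hence
\begin{equation}\label{eq:blowup}
\big|\,\|\Phi_t(a)\|-t^2|\phi(a)|\,\big|\le8t\|\pi\|\|a\|\qquad(a\in\A).
\end{equation}
In particular, the continuous function $t\mapsto\|\Phi_t\|$ is asymptotic to $t^2\|\phi\|$.

Fix $0<s<1$ and put $\gamma=s^{-1}-s$. Take $\rho_n\to\infty$ as in (d). For large $n$ choose $t_n$ with $\|\Phi_{t_n}\|=\gamma\rho_n$. Then $t_n\to\infty$ and $t_n^2/\rho_n\to\gamma/\|\phi\|$. By (d),
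\begin{equation}\label{eq:limit}
\|\Phi_{t_n}\|_{w_{\rho_n}}=G_{\rho_n}(\gamma\rho_n)\longrightarrow\frac{\gamma+\sqrt{\gamma^2+4}}{2}=\frac1s .
\end{equation}
For fixed $r>1$, we have $\rho_nf_{\rho_n,r}(a)\to a(r-a)^{-1}$ uniformly on $\B$. So \eqref{eq:blowup} gives
\[
\sup_{a\in\B}\|\Phi_{t_n}(f_{\rho_n,r}(a))\|\longrightarrow
g(r):=\frac{\gamma}{\|\phi\|}\sup_{a\in\B}\big|\phi\big(a(r-a)^{-1}\big)\big| .
\]
By \eqref{eq:resolvent} and \eqref{eq:limit}, $g(r)\le1$ for $r>1/s$ and $g(r)\ge1$ for $1<r<1/s$. Since $g$ is continuous, $g(1/s)=1$. Finally,
\[
\gamma a(s^{-1}-a)^{-1}=(1-s^2)a(1-sa)^{-1}=b_s(a)+s .
\]
As $\phi(1)=0$, the equality $g(1/s)=1$ is (M).
\end{proof}

\section{Proof of Theorem \ref{th:range}}

The operator $P=\Phi(1)$ is a nonzero idempotent, so $K\ge1$ and $\|\Phi\|_{w_\rho}\ge1$. Both lower bounds come from a comparison with
\[
J=\begin{pmatrix}0&K\\0&0\end{pmatrix}.
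\]
We use the elementary fact that
\begin{equation}\label{eq:2x2}
\|k_0I+k_1J\|\le1\iff K|k_1|\le1-|k_0|^2 .
\end{equation}

\begin{lemma}\label{lem:compare}
If $g$ is a polynomial with $g(\B)\subset\B$, then $w_\rho(g(J))\le\|\Phi\|_{w_\rho}$.
\end{lemma}

\begin{proof}
Note that $g(\Db)\subset\Db$. Let $r=\|\Phi\|_{w_\rho}$, fix $\zeta\in\Db$, and write
\[
k(z)=f_{\rho,r}(\zeta g(z))=k_0+k_1z+\cdots .
\]
Let $a\in\B$. By \eqref{eq:resolvent}, the analytic function $\lambda\mapsto\Phi(k(\lambda a))$ is contractive on $\D$. Its first Taylor coefficients are $T_0=k_0P$ and $T_1=k_1\Phi(a)$. Compressing the corresponding multiplication operator on $H^2(\D;H)$ shows that
$\left(\begin{smallmatrix}T_0&0\\T_1&T_0\end{smallmatrix}\right)$
is a contraction. By the description of triangular contractions \cite[Chapter IV]{FF},
\[
T_1=(I-T_0T_0^*)^{1/2}\,V\,(I-T_0^*T_0)^{1/2}\quad\text{with }\|V\|\le1 .
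\]
Thus $|\ps{T_1x}{y}|^2\le(1-\|T_0x\|^2)(1-\|T_0^*y\|^2)$ for unit vectors $x,y$.

Since $T_1=PT_1P$, its norm can be computed with $x$ in the range of $P^*$ and $y$ in the range of $P$. For such unit vectors, $\|Px\|\ge\ps{Px}{x}=1$, and likewise $\|P^*y\|\ge1$. Hence $|k_1|\|\Phi(a)\|\le1-|k_0|^2$. Taking the supremum over $a$ and using \eqref{eq:2x2}, we get $\|k(J)\|\le1$. Now apply Proposition \ref{prop:criteria}(ii) to $g(J)$.
\end{proof}

We regard $\ell^1(\mathbb Z_+)$ as the algebra of absolutely convergent Taylor series.

\begin{lemma}\label{lem:model}
The representation $\Psi(g)=g(J)$ of $\ell^1(\mathbb Z_+)$ has $\|\Psi\|=K$ and $\|\Psi\|_{w_\rho}=L_\rho(K)$.
\end{lemma}

\begin{proof}
The image of the unit ball is $\{\lambda I+\mu J:|\lambda|+|\mu|\le1\}$, so $\|\Psi\|=K$. Let $r\ge1$. By \eqref{eq:resolvent} and \eqref{eq:2x2}, $\|\Psi\|_{w_\rho}\le r$ if and only if
\[
|\mu|K\rho r\le|\rho r-(\rho-1)\lambda|^2-|\lambda|^2\qquad(|\lambda|+|\mu|\le1).
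\]
It suffices to test $\lambda=1-t$ and $\mu=t$ with $0<t\le1$. With $A=r-1$, $B=\rho A+2$ and $C=\rho-2$, the condition reads
\[
K\le\Lambda(r):=\inf_{0<t\le1}\frac{(A+t)(B+Ct)}{rt}.
\]
We have $AB-C=r(\rho r-2\rho+2)$ and $B-AC=2r$. If $\rho r\ge2\rho-2$, the infimum is attained at $t=1$, and $\Lambda(r)=\rho r$. Otherwise $C>AB\ge0$, and
\[
\Lambda(r)=\frac{(\sqrt B+\sqrt{AC})^2}{r}=2\,\frac{1+v}{1-v},\qquad
v^2=\frac{(\rho-2)(r-1)}{\rho(r-1)+2}.
\]
This branch occurs only for $\rho>2$, and it increases from $2$ to $2\rho-2$ as $r$ goes from $1$ to $2-2/\rho$. On it, $\Lambda(r)=K$ means $v=(K-2)/(K+2)$, that is,
\[
r-1=\frac{(K-2)^2}{4\rho K-(K+2)^2}.
\]
So the least $r\ge1$ with $\Lambda(r)\ge K$ is $L_\rho(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:range}]
The Neumann series gives $\|f_{\rho,r}(a)\|\le(\rho r-\rho+1)^{-1}$ for $a\in\B$. By \eqref{eq:resolvent}, this proves the upper bound. The lower bound in (a) follows from Lemma \ref{lem:model} and from Lemma \ref{lem:compare} applied to $g(z)=\lambda+\mu z$, $|\lambda|+|\mu|\le1$.

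In (b), Lemma \ref{lem:compare} applies to every polynomial with $\|g\|_\D\le1$. The sets $\{w_\rho\le r\}$ are closed, so $\|\Phi\|_{w_\rho}\ge\|\Psi'\|_{w_\rho}$, where $\Psi'(g)=g(J)$ on the disc algebra. We have $\|\Psi'\|=K$, because $\|J\|=K$ and $J$ is similar to a contraction through $\operatorname{diag}(K,1)$. By Theorem \ref{th:main}, $\|\Psi'\|_{w_\rho}=G_\rho(K)$.

It remains to attain all values. Let $P'$ be an idempotent $2\times2$ matrix of norm $K'\in[1,K]$. Put $\Theta(g)=g(P')$ on $\ell^1(\mathbb Z_+)$, and $\Theta'(g)=g(0)P'$ on the disc algebra. Both have norm $K'$, and both take the value $P'$ on the unit ball. Since $f_{\rho,r}(P')=P'/(\rho r-\rho+1)$, both attain the upper bound $1+(K'-1)/\rho$. The radius $w_\rho$ of a direct sum is the maximum of the radii of the summands. As $K'$ varies, $\Psi\oplus\Theta$ and $\Psi'\oplus\Theta'$ therefore give all the values claimed in (a) and (b).
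\end{proof}

\section{Applications to the $q$-numerical radius}

\subsection*{Homomorphisms and spectral sets}
Theorem \ref{th:main} computes every quantity which is the supremum of a continuous function over the shell. Let $\dim H\ge2$ and $0\le q\le1$. The \emph{$q$-numerical radius} is
\[
\nu_q(T)=\sup\{|\ps{Tx}{y}|:\|x\|=\|y\|=1,\ \ps xy=q\}.
\]
Writing $y=qx+\sqrt{1-q^2}\,y'$ with $y'\perp x$, as in \cite{Tsing}, one sees that $\nu_q(T)$ is the supremum of $q|z|+\sqrt{1-q^2}\,\beta$ over $\Sigma(T)$. For $K\ge1$, the maximum of this function on $\Gamma_K$ is
\[
N_q(K)=\frac{K+K^{-1}}2+\sqrt{1-q^2}\;\frac{K-K^{-1}}2 .
\]

\begin{theorem}\label{th:q}
\textup{(a)} If $\A$ has property \textup{(M)} and $\Phi$ is a representation of norm $K>1$, then $\sup_{a\in\B}\nu_q(\Phi(a))=N_q(K)$.

\textup{(b)} Let $K\ge1$ and let $\Omega$ be a bounded open set with $\sigma(T)\subset\overline\Omega$. Then $\Omega$ is a \textup{(}complete\textup{)} $K$-spectral set for $T$ if and only if $\nu_q(f(T))\le N_q(K)\|f\|_\Omega$ for all \textup{(}matrix-valued\textup{)} rational $f$ without poles in $\overline\Omega$.
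\end{theorem}

\begin{proof}
Part (a) and the necessity in (b) follow from Theorem \ref{th:main}, applied in (b) to the uniform closure of the rational functions and its matrix algebras. Conversely, the inequality in (b) makes the functional calculus bounded. This follows from $qw\le\nu_q$ if $q>0$, and from Lemma \ref{lem:inclusion} if $q=0$. If the calculus, or one of its amplifications in the complete case, had norm $K'>K$, then (a) would give $N_q(K')\le N_q(K)$. But $N_q$ is strictly increasing.
\end{proof}

\subsection*{The numerical range}
Crouzeix's conjecture states that $\|p(T)\|\le2\sup_{W(T)}|p|$ for polynomials $p$, where $W(T)$ is the numerical range. Proofs are given in the recent preprints \cite{Jin,LS}, and in \cite{OAI} for matrix-valued $p$. These results are used nowhere else in this paper. Together with Theorem \ref{th:main} they yield
\[
\nu_q(p(T))\le\frac{5+3\sqrt{1-q^2}}{4}\,\sup_{z\in W(T)}\|p(z)\| .
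\]
The constant is optimal for every $q$, by Theorem \ref{th:q}(a) applied to $\Psi'$ with $K=2$.

\begin{remark}
The norm does not determine quantities that involve two points of the shell of one operator. Let $K>1$. For $\Psi'$, the diameter of $W(\Psi'(g))$ is $K|g'(0)|\le K$ on the unit ball. The representation of $\ell^\infty_2$ sending $(1,-1)$ to $\left(\begin{smallmatrix}0&K\\1/K&0\end{smallmatrix}\right)$ also has norm $K$, but the numerical range of this matrix has diameter $K+K^{-1}$.
\end{remark}

\section{The von Neumann inequality beyond operator algebras}

For a polynomial $p$ in non-commuting variables $X_1,\dots,X_n$, let $\|p\|_u$ be the supremum of $\|p(T_1,\dots,T_n)\|$ over all Hilbert space contractions $T_j$. We say that $\A$ satisfies $(\mathrm{vN}_n)$ if
\[
\|p(a_1,\dots,a_n)\|\le\|p\|_u\qquad\text{for all such $p$ and all }a_j\in\B .
\]
Operator algebras satisfy $(\mathrm{vN}_n)$ for every $n$, and $(\mathrm{vN}_n)$ implies the von Neumann inequality.

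\begin{theorem}\label{th:vN}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] There is a commutative unital Banach algebra which satisfies $(\mathrm{vN}_n)$ and is not isomorphic to an operator algebra.
\item[(b)] For all large $k$, the algebra $\C^k$ with pointwise product has a unital algebra norm which satisfies $(\mathrm{vN}_n)$ and for which it is not an operator algebra.
\end{enumerate}
\end{theorem}

Part (b) answers, for large $k$, a question of Paulsen and Solazzo \cite{PS}; we do not determine the least such $k$. The same construction shows that no bounded set of values of $\rho$ suffices in Theorem \ref{th:main}(d).

\begin{theorem}\label{th:bounded}
For every $\rho_0\ge2$ there is a finite-dimensional unital Banach algebra without property \textup{(M)} all of whose representations satisfy \eqref{eq:BCK} for $0<\rho\le\rho_0$.
\end{theorem}

\subsection*{A norm on the unitisation}
Let $0<\kappa\le1$. We consider Banach spaces $E$ in which every finite convex combination $m=\sum\alpha_jx_j$ satisfies
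\begin{equation}\label{eq:uc}
\kappa\sum\alpha_j\|x_j-m\|^2\le\sum\alpha_j\|x_j\|^2-\|m\|^2 .
\end{equation}
The space $\ell^p$, $1<p\le2$, has this property with $\kappa=p-1$. Indeed, by \cite{BCL},
\[
\tfrac12\big(\|x+y\|^2+\|x-y\|^2\big)\ge\|x\|^2+\kappa\|y\|^2,
\]
so $t\mapsto\|m+ty\|^2-\kappa t^2\|y\|^2$ is convex. If $\ell$ is a real-linear subgradient of $\|\cdot\|^2$ at $m$, it follows that $\|m+y\|^2\ge\|m\|^2+\ell(y)+\kappa\|y\|^2$. Averaging over $y=x_j-m$ gives \eqref{eq:uc}.

\begin{proposition}\label{prop:unitise}
Let $n\ge2$ and $\eps=\kappa/(9(n+1))$. Let $E$ be a Banach algebra which satisfies \eqref{eq:uc} and $\|xy\|_E\le\eps\|x\|_E\|y\|_E$. In the unitisation $\A=\C1\oplus E$, the closure $\B$ of
\[
\mathcal U=\{b_{-\lambda}(x):\lambda\in\D,\ x\in E,\ \|x\|_E\le1\}
\]
is the unit ball of an equivalent unital algebra norm satisfying $(\mathrm{vN}_n)$. If $\chi$ is the character with kernel $E$, then
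\begin{equation}\label{eq:ball}
\|a-\chi(a)1\|_E\le2(1-|\chi(a)|^2)\qquad(a\in\B).
\end{equation}
In particular, $\frac12\|x\|_E\le\|x\|_\A\le\|x\|_E$ for $x\in E$.
\end{proposition}

For $E=\C^{k-1}$, sets of this form appear in \cite{PS}, with examples where they fail to be convex. The point of the proposition is that uniform convexity and a small product rule this out. (In particular, the Euclidean example mentioned in \cite{PS} needs a radius that is not small.)

Let $\mathcal S_n$ be the class of formal power series $f$ in $X_1,\dots,X_n$, without constant term, whose homogeneous expansion converges in norm to a contraction at every $n$-tuple of strict Hilbert space contractions. We use the realisation theorem of Ball, Groenewald and Malakorn \cite{BGM} (see also \cite{BB}). For $f\in\mathcal S_n$ it provides a Hilbert space $\mathcal K$, orthogonal projections $P_1,\dots,P_n$ on $\mathcal K$ with sum $I$, and a unitary operator
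\[
\begin{pmatrix}0&\eta^*\\\xi&D\end{pmatrix}\quad\text{on }\C\oplus\mathcal K,
\]
such that the coefficient of $X_{j_1}\cdots X_{j_k}$ in $f$ is $\ps{P_{j_1}DP_{j_2}\cdots DP_{j_k}\xi}{\eta}$. Unitarity gives
\begin{equation}\label{eq:unitary}
\|\xi\|=\|\eta\|=1,\qquad\|D\|\le1,\qquad D\eta=0,\qquad D^*\xi=0 .
\end{equation}

\begin{lemma}\label{lem:schur}
Let $E$ be as in Proposition \ref{prop:unitise}, let $f\in\mathcal S_n$, and let $x_1,\dots,x_n$ lie in the unit ball of $E$. Then the series $f(x)=f(x_1,\dots,x_n)$ converges absolutely, and $\|f(x)\|_E\le1$.
\end{lemma}

\begin{proof}
The coefficients of $f$ are bounded by $1$ and $n\eps<1$, which gives absolute convergence. The class $\mathcal S_n$ is invariant under rotations of the variables, so we may assume that the coefficient $\alpha_j$ of $X_j$ is nonnegative for each $j$. Put $\xi_j=P_j\xi$ and $\eta_j=P_j\eta$, so that $\alpha_j=\ps{\xi_j}{\eta_j}$. Set
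\[
\delta=1-\sum_j\alpha_j,\qquad m=\sum_j\alpha_jx_j,\qquad\tau=1-\|m\| .
\]
Then $\sum_j\|\xi_j-\eta_j\|^2=\|\xi-\eta\|^2=2\delta$, and $0\le\delta\le\tau$. It suffices to show that $\|f(x)-m\|\le\tau$.

Put $y_j=x_j-m$ for $1\le j\le n$, and put $y_0=m$ and $\xi_0=-\eta_0=\xi-\eta$. Applying \eqref{eq:uc}, with weight $\delta$ at the origin, gives $\sum_{j\ge1}\alpha_j\|y_j\|^2\le(1-\|m\|^2)/\kappa\le2\tau/\kappa$. For $j\ge1$ we have $\|y_j\|\le2$ and $\|\xi_j\|^2+\|\eta_j\|^2=2\alpha_j+\|\xi_j-\eta_j\|^2$. Therefore
\begin{equation}\label{eq:variance}
\sum_{j=0}^n(\|\xi_j\|^2+\|\eta_j\|^2)\|y_j\|^2\le4\delta+\frac{4\tau}\kappa+8\delta\le\frac{16\tau}{\kappa}.
\end{equation}

For a word $w=w_1\cdots w_k$ with $k\ge0$, write $x_w=x_{w_1}\cdots x_{w_k}$ and $D_w=DP_{w_1}D\cdots P_{w_k}D$; for the empty word, $x_w=1$ and $D_w=D$. The homogeneous part of $f(x)$ of degree $k+2$ is
\[
\sum_{|w|=k}\sum_{i,j=1}^n\ps{D_w\xi_j}{\eta_i}\,x_ix_wx_j
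=\sum_{|w|=k}\sum_{i,j=0}^n\ps{D_w\xi_j}{\eta_i}\,y_ix_wy_j .
\]
The two sums agree because
\[
\sum_{j=1}^n\xi_j\otimes x_j=\sum_{j=0}^n\xi_j\otimes y_j+\eta\otimes m,\qquad
\sum_{i=1}^n\eta_i^*\otimes x_i=\sum_{i=0}^n\eta_i^*\otimes y_i+\xi^*\otimes m,
\]
while $D_w\eta=0$ and $\xi^*D_w=0$ by \eqref{eq:unitary}. By the Cauchy--Schwarz inequality and \eqref{eq:variance}, this homogeneous part has norm at most
\[
n^k\eps^{k+1}\Big(\sum_{i=0}^n\|\eta_i\|\|y_i\|\Big)\Big(\sum_{j=0}^n\|\xi_j\|\|y_j\|\Big)
\le(n\eps)^k\,\frac{8(n+1)\eps}{\kappa}\,\tau\le9^{-k}\cdot\frac89\,\tau .
\]
Summing over $k\ge0$ gives $\|f(x)-m\|\le\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unitise}]
Inequality \eqref{eq:ball} follows from
\[
b_{-\lambda}(x)=\lambda+(1-|\lambda|^2)\,x(1+\bar\lambda x)^{-1}.
\]
Let $\|p\|_u<1$ and let $a_j=b_{-\lambda_j}(x_j)\in\mathcal U$. Consider the formal series
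\[
g=p\big(b_{-\lambda_1}(X_1),\dots,b_{-\lambda_n}(X_n)\big),\qquad
f=(g-\mu)(1-\bar\mu g)^{-1},
\]
where $\mu=p(\lambda_1,\dots,\lambda_n)\in\D$ is the constant term of $g$. For strict contractions $T_j$, the function
\[
\zeta\mapsto b_\mu\big(p(b_{-\lambda_1}(\zeta T_1),\dots,b_{-\lambda_n}(\zeta T_n))\big)
\]
is analytic and contractive near $\Db$. Its Taylor coefficients are the homogeneous parts of $f$ evaluated at $(T_j)$. Hence $f\in\mathcal S_n$, and Lemma \ref{lem:schur} gives $\|f(x)\|_E\le1$.

Evaluation at $x$ is a homomorphism on the algebra of series $\sum c_wX_w$ with $\sum|c_w|\eps^{|w|}<\infty$, and this algebra contains $f$ and $g$. The identity $f+\mu=(1+\bar\mu f)g$ therefore yields
\[
p(a_1,\dots,a_n)=g(x)=b_{-\mu}(f(x))\in\mathcal U .
\]
Passing to limits, we get $p(a_1,\dots,a_n)\in\B$ whenever $\|p\|_u\le1$ and all $a_j\in\B$.

Take $p=1$, $p=X_1X_2$, and $p=c_1X_1+c_2X_2$ with $|c_1|+|c_2|\le1$. We see that $\B$ contains $1$, is closed under products and is absolutely convex. It is also closed and bounded, and it contains the unit ball of $E$. So it is the unit ball of an equivalent algebra norm, which satisfies $(\mathrm{vN}_n)$. Finally, $\|1\|=1$ because $|\chi|\le1$ on $\B$.
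\end{proof}

\subsection*{The examples}
We use bilinear forms on $\ell^{3/2}$ that factor badly through Hilbert space. The contrast between such forms and the uniform convexity of $\ell^p$, $1<p<2$, also appears in the work of Kalton, Konyagin and Vesel\'y \cite{KKV} on quadratic forms.

Let $\omega=e^{2\pi i/N}$ and $F_N=(\omega^{jk})_{j,k=1}^N$. This matrix has norm $1$ from $\ell^1$ to $\ell^\infty$ and norm $N^{1/2}$ on $\ell^2$. By the Riesz--Thorin theorem, the nondegenerate symmetric form
\[
\psi_N(x,y)=N^{-1/3}\sum_{j,k}\omega^{jk}x_jy_k
\]
has norm at most $1$ on $\ell^{3/2}_N$. On the other hand, Hilbert space operators satisfy
\begin{equation}\label{eq:row}
\Big\|\sum_{j,k}\bar\omega^{jk}S_jT_k\Big\|\le N^{3/2}\max_j\|S_j\|\max_k\|T_k\|,
\end{equation}
since the sum is the product of a row, the matrix $\overline{F_N}$ and a column. Below, $\kappa=\frac12$ and $\eps=1/(18(n+1))$.

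\begin{proof}[Proof of Theorem \ref{th:vN}]
(a) Let $E$ be the $\ell^{3/2}$-sum of a line $\C e$, with $\|e\|=1$, and of the spaces $\ell^{3/2}_N$, $N\ge1$. Write $x^{(N)}$ for the component of $x$ in $\ell^{3/2}_N$, and define
\[
xy=\eps\sum_N\psi_N(x^{(N)},y^{(N)})\,e .
\]
This product is commutative, and it is associative because triple products vanish. By the Cauchy--Schwarz inequality, $\|xy\|\le\eps\|x\|\|y\|$. Let $\A$ be given by Proposition \ref{prop:unitise}. The canonical basis $(e_j)$ of $\ell^{3/2}_N$ satisfies
\[
\sum_{j,k}\bar\omega^{jk}e_je_k=\eps N^{5/3}e .
\]
For any bounded homomorphism $\Phi:\A\to B(H)$, inequality \eqref{eq:row} gives $\eps N^{5/3}\|\Phi(e)\|\le N^{3/2}\|\Phi\|^2$ for all $N$. Hence $\Phi(e)=0$, and $\Phi$ is not injective.

(b) Take any $N$ with $\eps N^{1/6}>4$. Give $E=\ell^{3/2}_N\oplus_{3/2}\C e$ the product $xy=\frac\eps2\psi_N(x^{(N)},y^{(N)})e$. This product has norm less than $\eps$, and
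\begin{equation}\label{eq:violate}
\Big\|\sum_{j,k}\bar\omega^{jk}e_je_k\Big\|_E>2N^{3/2}.
\end{equation}
Choose a basis $(u_i)$ of $\C^N$ with $\frac\eps2\psi_N(u_i,u_j)=\delta_{ij}$. For $t>0$, define a new product on $E$ by declaring $t^{-3}e$ and the vectors $t^{-1}u_i+t^{-2}e$ to be idempotents with pairwise products zero. This makes $E$ isomorphic to $\C^{N+1}$, and
\[
u_iu_j=\delta_{ij}(e+tu_i)+te,\qquad u_ie=-t^2e,\qquad e^2=t^3e .
\]
As $t\to0$, the new product tends to the old one. So for small $t$ it has norm at most $\eps$ and satisfies \eqref{eq:violate}. Proposition \ref{prop:unitise} then gives a norm on $\C^{N+2}$ which satisfies $(\mathrm{vN}_n)$ and violates \eqref{eq:row}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bounded}]
Take $n=2$ and $N$ with $\eps N^{1/6}\ge2$. Let $E$ be the space of $N\times N$ matrices with the entrywise $\ell^{3/2}$-norm and the associative product $X*Y=\eps N^{-1/3}XF_NY$. Each entry of $X*Y$ is $\eps\psi_N$ evaluated at a row of $X$ and a column of $Y$, so $\|X*Y\|\le\eps\|X\|\|Y\|$. Let $\A$, $\B$ and $\chi$ be as in Proposition \ref{prop:unitise}.

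Let $\Phi$ be a representation of $\A$ that does not vanish on $E$, and let $K=\|\Phi\|$. The matrix units satisfy $\sum_{j,k}\bar\omega^{jk}e_{ij}*e_{kl}=\eps N^{5/3}e_{il}$. If $M=\max\|\Phi(e_{ij})\|>0$, then \eqref{eq:row} gives $\eps N^{5/3}M\le N^{3/2}M^2$. Hence $K\ge M\ge2$.

The function $t\mapsto(G_{\rho_0}(t)-1)/t$ is positive and continuous on $[2,\infty)$, with limit $1/\rho_0$. It therefore has a lower bound $\gamma>0$. Choose $\theta\in(0,1)$ with $2(1-\theta^2)<\gamma$, and put
\[
\B_\theta=\{a\in\B:|\chi(a)|\le\theta\},\qquad\B'=\operatorname{conv}(\Db1\cup\B_\theta)\subset\B .
\]
The set $\B'$ is a compact, absolutely convex neighbourhood of $0$ which contains $1$ and is closed under products. Let $\A'$ be the algebra $\A$ with unit ball $\B'$.

Let $1\le\rho\le\rho_0$. For $\Phi$ as above and $a\in\B\setminus\B_\theta$, inequality \eqref{eq:ball} and Theorem \ref{th:main} for $\A$ give
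\[
w_\rho(\Phi(a))\le\|\Phi(a)\|\le1+2(1-\theta^2)K<G_{\rho_0}(K)\le\|\Phi\|_{w_\rho}.
\]
So the suprema of $w_\rho\circ\Phi$ over $\B$, $\B_\theta$ and $\B'$ coincide; for $\rho=1$ this says that $\Phi$ has norm $K$ on $\A'$. If instead $\Phi$ vanishes on $E$, then $\Phi(\B')=\Phi(\B)$. Thus $\A'$ inherits \eqref{eq:BCK} from $\A$ for $1\le\rho\le\rho_0$, and for $\rho<1$ by the identity of Ando and Nishio.

Suppose that $\A'$ had property (M). Let $\Phi$ be a faithful representation on a finite-dimensional Hilbert space, of norm $K\ge2$. By Theorem \ref{th:main} and compactness, $\Gamma_K=\bigcup_{a\in\B'}\Sigma(\Phi(a))$. Every point of $\Gamma_K$ is then a convex combination of a point of $\Gamma_0$ and a point of the compact set
\[
Z=\bigcup_{a\in\B_\theta}\Sigma(\Phi(a))\subset\Gamma_K .
\]
The points of the bounding sphere with $\beta>0$ are extreme in $\Gamma_K$, so they lie in $Z$. Hence $(1,0)\in Z$, and $1\in\sigma(a)$ for some $a\in\B_\theta$. But by compactness $a=b_{-\lambda}(x)$ with $|\lambda|\le\theta$ and $\|x\|_E\le1$. Since $\sigma(x)\subset\eps\Db$, we get $\sigma(a)\subset\D$, a contradiction.
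\end{proof}

\end{document}
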